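\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TCBA}{TCBA}
\DeclareMathOperator{\TMCP}{TMCP}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of doubling for chronological diamonds}
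\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Che, Gieger and S\"amann showed that, under synthetic timelike Ricci and sectional curvature bounds, nested chronological diamonds of comparable timelike diameter have comparable measure. We deduce their theorem from a single triangle comparison lemma and Jensen's inequality. The proof uses no needle decomposition and no non-branching or regularity assumption. It works up to the sharp bound on the diameter and gives an explicit constant.
\bigskip

\noindent
\emph{Keywords:} Lorentzian length spaces, doubling measures, triangle comparison, timelike measure contraction property
\medskip

\noindent
\emph{MSC2020:} 53C23, 51K10, 53C50, 53B30
\end{abstract}

\maketitle

\section{Introduction}

In metric geometry, a doubling inequality compares the measures of two concentric balls, and thereby limits how many small disjoint balls fit into a large one. This is the mechanism behind Gromov's compactness theorem \cite{Gromov}. Under the measure contraction property \cite{Ohta,Sturm}, doubling has a very short proof: contracting the large ball towards its centre moves it into the small one, and only a controlled amount of measure is lost on the way.

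For the Lorentzian length spaces of Kunzinger--S\"amann \cite{KS}, the role of balls is taken by diamonds, both in the dimension theory of McCann--S\"amann \cite{McS} and in the Gromov--Hausdorff convergence of Mondino--S\"amann \cite{MS}. Che--Gieger--S\"amann \cite{CGS} recently derived a doubling inequality for chronological diamonds from the timelike measure contraction property of Cavalletti--Mondino \cite{CM} and an upper bound on the timelike sectional curvature. The purpose of this paper is to give a short proof of their main result, in the following stronger form. Here $D_k=\pi/\sqrt{-k}$ if $k<0$, and $D_k=\infty$ if $k\geq0$.

\begin{theorem}\label{thm:main}
Given $k,K\in\RR$, $N>1$ and $0<\Lambda<D_k$, there is $C_0=C_0(k,K,N,\Lambda)>0$ with the following property. Let $X$ be a globally hyperbolic measured Lorentzian length space with the global $\TCBA(k)$-condition, and suppose that $\TMCP^e(K,N)$ holds for $X$ and for its causally reversed structure. Then, for every $\rho>1$ and all chronological diamonds $I_1\subset I_2$ with $\diam^\tau(I_2)\leq\min(\Lambda,\rho\diam^\tau(I_1))$,
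\[
\mfm(I_2)\leq C_0\,\rho^{2N}\,\mfm(I_1).
\]
If $k\geq0$ and $K\geq0$, one can take $C_0=1$ for every $\Lambda$.
\end{theorem}

In \cite[Theorem~1.1]{CGS} the space is also assumed to be timelike non-branching and regular, $\Lambda$ is less than $D_k/2$, and the dependence of the constant on $\rho$ is not specified. For $k<0$ the value $\Lambda=D_k$ cannot be allowed, as the anti-de Sitter example in \cite[Example~3.4]{CGS} shows. The exponent $2N$ cannot be lowered below $2N-2$ (Example~\ref{ex:exponent}). As in \cite{CGS}, the theorem bounds the cardinality of $\eps$-separated sets (Corollary~\ref{cor:separated}).

The only earlier proof we know of is that of \cite{CGS}. It first treats aligned diamonds, whose vertices lie on one geodesic. For these it disintegrates $\mfm$ along geodesics by the needle decomposition of \cite{CM}, and controls where each needle leaves the two diamonds through estimates on explicit geodesics of the model spaces \cite[Lemmas~3.7 and~3.9, Propositions~3.6 and~3.8]{CGS}. A second analysis of the model spaces then reduces general diamonds to aligned ones \cite[Theorem~3.11 and Lemma~3.12]{CGS}.

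We keep three ideas from that proof: moving one vertex at a time, contracting towards the common vertex, and inserting an auxiliary point on the axis of the larger diamond. The simplification comes from two sources. First, both analyses of the model spaces are instances of one intercept lemma (Lemma~\ref{lem:intercept}), which can be read off in polar coordinates, because a timelike cone is conformally flat. Second, once the larger diamond is known to contract into the smaller one, the definition of $\TMCP^e$ applies to it as a whole, so nothing has to be disintegrated. No result of \cite{CGS} is used in the proof.

The tools themselves are classical. The description of the chronological relation in polar coordinates is the usual one for warped products (cf.\ \cite[Proposition~3.22]{AGKS}). The passage from entropy to measure is the standard proof of the Brunn--Minkowski inequality (cf.\ \cite{Sturm} and \cite[Section~3]{CM}). For $k=0$, one of our two applications of the intercept lemma is a case of the concavity of the time separation (see \cite[Section~6]{BKR} and \cite{EG}).

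\section{Preliminaries}

\subsection{Lorentzian length spaces}

We follow the conventions of \cite{KS,CGS}. A \emph{Lorentzian pre-length space} is a metric space $X$ with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semi-continuous function $\tau\colon X\times X\to[0,\infty]$. The function $\tau$ is positive exactly on $\ll$, and $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ whenever $x\leq y\leq z$. The \emph{causally reversed structure} is obtained by exchanging the arguments of $\leq$, $\ll$ and $\tau$. We write
\[
I(x,y)=\{z:x\ll z\ll y\},\qquad J(x,y)=\{z:x\leq z\leq y\},\qquad \diam^\tau(S)=\sup_{x,y\in S}\tau(x,y).
\]

From now on $X$ is a globally hyperbolic Lorentzian length space. We use only three properties of such spaces: causal diamonds $J(x,y)$ are compact, $\tau$ is finite and continuous \cite[Theorem~3.28]{KS}, and any $x\ll y$ are joined by a distance realiser, i.e.\ a causal curve of $\tau$-length $\tau(x,y)$ \cite[Theorem~3.30]{KS}. For $x\ll y$ set
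\[
[x,y]:=\{w\in J(x,y):\tau(x,w)+\tau(w,y)=\tau(x,y)\}.
\]
Concatenating distance realisers shows that each point of $[x,y]$ lies on a distance realiser from $x$ to $y$. Along any such curve, $\tau(x,\cdot)$ takes every value in $[0,\tau(x,y)]$. The points with values $\eps$ and $\tau(x,y)-\eps$, for small $\eps>0$, lie in $I(x,y)$ and have time separation $\tau(x,y)-2\eps$. Together with the reverse triangle inequality, this gives $\diam^\tau(I(x,y))=\tau(x,y)$.

We call $X$ \emph{measured} if it is Polish and carries a Radon measure $\mfm$ of full support. Non-empty chronological diamonds are open and relatively compact, so their measure is positive and finite.

\subsection{Timelike sectional curvature bounds}

Let $\mfs_\kappa$ be the solution of $\mfs_\kappa''+\kappa\,\mfs_\kappa=0$ with $\mfs_\kappa(0)=0$ and $\mfs_\kappa'(0)=1$. The model space $\mathbb L^2(k)$ is the Minkowski plane for $k=0$, and the universal cover of two-dimensional de Sitter ($k>0$) or anti-de Sitter ($k<0$) spacetime of curvature $k$ otherwise. Its time separation is denoted by $\bar\tau$.

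For $\bar x\in\mathbb L^2(k)$, geodesic polar coordinates $(r,\theta)$ identify the region $\Omega=\{0<\bar\tau(\bar x,\cdot)<D_k\}$ with $(0,D_k)\times\RR$, and the metric with
\begin{equation}\label{eq:polar}
-dr^2+\mfs_{-k}(r)^2\,d\theta^2 .
\end{equation}
Here $r=\bar\tau(\bar x,\cdot)$, and $\theta$ is constant along distance realisers starting at $\bar x$. For $k=0$, $1$ and $-1$, the point with coordinates $(r,\theta)$ is, respectively,
\begin{gather*}
(r\cosh\theta,r\sinh\theta)\in\RR^2_1,\qquad(\sinh r\cosh\theta,\sinh r\sinh\theta,\cosh r)\in\RR^3_1,\\
(\cos r,\sin r\cosh\theta,\sin r\sinh\theta)\in\RR^3_2 .
\end{gather*}

A \emph{timelike triangle} $\triangle xpq$ consists of points $x\ll p\ll q$ and a distance realiser between each two of them. If $\tau(x,q)<D_k$, there is a \emph{comparison triangle} $\triangle\bar x\bar p\bar q$ in $\mathbb L^2(k)$ with the same side lengths \cite[Lemma~4.6]{KS}. A point $w$ on a side corresponds to the point $\bar w$ on the matching side with the same time separation from its endpoints.

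\begin{definition}\label{def:tcba}
The space $X$ satisfies the \emph{global $\TCBA(k)$-condition} if $\tau(w,v)\geq\bar\tau(\bar w,\bar v)$ for all points $w,v$ on the sides of any timelike triangle $\triangle xpq$ with $\tau(x,q)<D_k$.
\end{definition}

In \cite{CGS} this inequality is also imposed on certain triangles with a null side, which we will not need. We use only the consequence that $\bar w\ll\bar v$ implies $w\ll v$. The condition is invariant under causal reversal, since $\mathbb L^2(k)$ has a time-reversing isometry.

\subsection{Timelike measure contraction property}

For a probability measure $\mu=f\mfm$ let $\Ent(\mu)=\int\log f\,d\mu$, and let $\Ent(\mu)=\infty$ if $\mu$ is not absolutely continuous. Put $U_N(\mu)=\exp(-\Ent(\mu)/N)$. For $t\in(0,1]$ and $\vartheta>0$ let $\sigma_\kappa^{(t)}(\vartheta)=\mfs_\kappa(t\vartheta)/\mfs_\kappa(\vartheta)$ if $\kappa\vartheta^2<\pi^2$, and $\sigma_\kappa^{(t)}(\vartheta)=\infty$ otherwise.

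\begin{definition}[\cite{CM}]\label{def:tmcp}
Fix $p\in(0,1)$. The space $X$ satisfies the \emph{$\TMCP^e(K,N)$-condition} if, for every $y\in X$ and every compactly supported probability measure $\mu_0$ of finite entropy concentrated on $\{z:z\ll y\}$, some $\ell_p$-geodesic $(\mu_s)_{s\in[0,1]}$ from $\mu_0$ to $\mu_1=\delta_y$ satisfies
\[
U_N(\mu_s)\geq\sigma^{(1-s)}_{K/N}\bigl(\|\tau(\cdot,y)\|_{L^2(\mu_0)}\bigr)\,U_N(\mu_0),\qquad s\in[0,1).
\]
\end{definition}

An $\ell_p$-geodesic moves mass along distance realisers at constant speed \cite[Section~2.5]{CM}. Thus, for $s\in(0,1)$, there is a coupling $\pi$ of $\mu_0$ and $\mu_s$ such that
\begin{equation}\label{eq:intermediate}
\tau(z,w)=s\,\tau(z,y),\qquad\tau(w,y)=(1-s)\,\tau(z,y)\qquad\text{for $\pi$-a.e.\ }(z,w).
\end{equation}
We need nothing else about $\ell_p$-geodesics.

\begin{remark}
Property \eqref{eq:intermediate} is immediate if $\ell_p$-geodesics are defined through dynamical plans. It also holds if they are defined by $\ell_p(\mu_s,\mu_{s'})=(s'-s)\,\ell_p(\mu_0,\mu_1)$ for $s<s'$, where $\ell_p$ is the supremum of $\|\tau\|_{L^p(\pi)}$ over couplings $\pi$ concentrated on $\leq$. Indeed, let $\pi$ attain this supremum for $(\mu_0,\mu_s)$. Such a $\pi$ exists for compactly supported measures \cite[Section~2]{CM}, and in our application both are supported in one causal diamond. Then, $\pi$-a.e.,
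\[
\tau(z,y)^p\geq\bigl(\tau(z,w)+\tau(w,y)\bigr)^p\geq s\Bigl(\frac{\tau(z,w)}{s}\Bigr)^p+(1-s)\Bigl(\frac{\tau(w,y)}{1-s}\Bigr)^p .
\]
Both ends integrate to $\ell_p(\mu_0,\mu_1)^p$, so equality holds a.e., and strict concavity gives \eqref{eq:intermediate}.
\end{remark}

\section{Contractions and Enlargements of Chronological Diamonds}

We now prove Theorem~\ref{thm:main}. Throughout this section $k,K,N,\Lambda$ and $X$ are as in that theorem. The two curvature bounds enter through two constants in $(0,1]$:
\[
\beta:=\begin{cases}1,&k\geq0,\\[2pt] \dfrac{\Lambda\sqrt{-k}/2}{\tan(\Lambda\sqrt{-k}/2)},&k<0,\end{cases}
\qquad\qquad
\omega:=\begin{cases}1,&K\geq0,\\[2pt] \dfrac{\Lambda\sqrt{-K/N}}{\sinh(\Lambda\sqrt{-K/N})},&K<0.\end{cases}
\]
We first consider diamonds with a common past vertex $x$, and abbreviate $|w|:=\tau(x,w)$. The geometric part of the proof is that a definite contraction towards $x$ moves the larger diamond into the smaller one.

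\begin{proposition}\label{prop:contraction}
Let $x\ll y_1\ll y_2$ with $|y_2|\leq\Lambda$, and put $t:=(\beta|y_1|/|y_2|)^2\in(0,1)$. If $z\in I(x,y_2)$, $w\in[x,z]$ and $|w|=t|z|$, then $w\in I(x,y_1)$.
\end{proposition}

This follows from two applications of the next lemma.

\begin{lemma}[Intercept lemma]\label{lem:intercept}
Let $x\ll p\ll q$ with $|q|\leq\Lambda$. Let $w,v$ be points with $|w|,|v|>0$, one in $[x,p]$ and the other in $[x,q]$, in either order. Then
\[
\frac{|w|}{|v|}\leq\beta\,\frac{|p|}{|q|}\qquad\Longrightarrow\qquad w\ll v .
\]
\end{lemma}

\begin{proof}
Write $\mfs=\mfs_{-k}$. In the coordinate $u$ given by $du=dr/\mfs(r)$, the metric \eqref{eq:polar} is $\mfs(r)^2(-du^2+d\theta^2)$. By the reverse triangle inequality, timelike curves with endpoints in $\Omega$ stay in $\Omega$. Hence, for points of $\Omega$,
\begin{equation}\label{eq:chron}
(r_1,\theta_1)\ll(r_2,\theta_2)\qquad\Longleftrightarrow\qquad|\theta_1-\theta_2|<\int_{r_1}^{r_2}\frac{dr}{\mfs(r)} .
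\end{equation}
Choose a triangle $\triangle xpq$ whose two sides at $x$ pass through the two given points. Take a comparison triangle, and use polar coordinates centred at $\bar x$. The $\theta$-coordinates of $\bar w,\bar v$ are those of $\bar p,\bar q$, in some order. Since $\bar p\ll\bar q$, \eqref{eq:chron} gives $\bar w\ll\bar v$, and hence $w\ll v$, as soon as
\begin{equation}\label{eq:integrals}
\int_{|p|}^{|q|}\frac{dr}{\mfs(r)}\leq\int_{|w|}^{|v|}\frac{dr}{\mfs(r)} .
\end{equation}

If $k\geq0$, let $\lambda=|v|/|q|\leq1$. Then $\mfs(\lambda r)\leq\lambda\,\mfs(r)$ by convexity, and $|w|\leq\lambda|p|$ by assumption. Therefore
\[
\int_{|p|}^{|q|}\frac{dr}{\mfs(r)}\leq\int_{|p|}^{|q|}\frac{\lambda\,dr}{\mfs(\lambda r)}=\int_{\lambda|p|}^{|v|}\frac{dr}{\mfs(r)}\leq\int_{|w|}^{|v|}\frac{dr}{\mfs(r)} .
\]
If $k<0$, then $1/\mfs$ has the primitive $\log\tan(r\sqrt{-k}/2)$. So the non-negative function $1/\mfs(r)-1/r$ has integral $\log(1/\beta)$ over $(0,\Lambda)$, and
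\[
\int_{|p|}^{|q|}\frac{dr}{\mfs(r)}\leq\log\frac{|q|}{\beta|p|}\leq\log\frac{|v|}{|w|}\leq\int_{|w|}^{|v|}\frac{dr}{\mfs(r)} .
\]
This proves \eqref{eq:integrals} in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
Choose $v\in[x,y_2]$ with $|v|=\beta|y_1|^2/|y_2|$ (see Figure~\ref{fig:contraction}). Then
\[
\frac{|w|}{|v|}=\beta\,\frac{|z|}{|y_2|}\qquad\text{and}\qquad\frac{|v|}{|y_1|}=\beta\,\frac{|y_1|}{|y_2|}.
\]
Lemma~\ref{lem:intercept} for $x\ll z\ll y_2$ gives $w\ll v$, and for $x\ll y_1\ll y_2$ it gives $v\ll y_1$. Since $|w|>0$, we have $x\ll w\ll y_1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw (0,0)--(4,4)--(0,8)--(-4,4)--cycle;
\filldraw[fill=black!10] (0,0)--(3.5,3.5)--(1.5,5.5)--(-2,2)--cycle;
\draw[dashed] (0,0)--(0,8);
\draw[dashed] (0,0)--(-3,4.4)--(0,8);
\draw[dashed] (0,0)--(1.5,5.5)--(0,8);
\draw[very thick] (-1.3125,1.925)--(0,3.5)--(1.5,5.5);
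\fill (0,0) circle (3pt) node[below] {$x$};
\fill (0,8) circle (3pt) node[above] {$y_2$};
\fill (1.5,5.5) circle (3pt) node[right] {$y_1$};
\fill (-3,4.4) circle (3pt) node[right] {$z$};
\fill (-1.3125,1.925) circle (3pt) node[right] {$w$};
\fill (0,3.5) circle (3pt) node[below right] {$v$};
\end{tikzpicture}
\caption{The chain $w\ll v\ll y_1$. The shaded diamond is $I(x,y_1)$.}
\label{fig:contraction}
\end{figure}

Next we turn this inclusion into an inequality between measures.

\begin{proposition}\label{prop:measure}
If $x\ll y_1\ll y_2$ and $\tau(x,y_2)\leq\Lambda$, then
\[
\mfm(I(x,y_2))\leq(\omega\beta^2)^{-N}\left(\frac{\tau(x,y_2)}{\tau(x,y_1)}\right)^{2N}\mfm(I(x,y_1)).
\]
\end{proposition}

\begin{proof}
Write $I_i=I(x,y_i)$ and let $t$ be as in Proposition~\ref{prop:contraction}. Let $\mu_0$ be the normalised restriction of $\mfm$ to $I_2$. It has compact support, and $U_N(\mu_0)=\mfm(I_2)^{1/N}$. Apply $\TMCP^e(K,N)$ in the causally reversed structure to $\mu_0$ and $\delta_x$, and put $\mu:=\mu_{1-t}$. Since $\vartheta:=\|\tau(x,\cdot)\|_{L^2(\mu_0)}\in(0,\Lambda]$,
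\[
U_N(\mu)\geq\sigma_{K/N}^{(t)}(\vartheta)\,\mfm(I_2)^{1/N}\geq\omega t\,\mfm(I_2)^{1/N}.
\]
The second inequality is the concavity of $\sin$ on $[0,\pi]$ if $K>0$, and is an equality if $K=0$. If $K<0$, it holds because $\sinh(t\xi)\geq t\xi$ and $\xi/\sinh\xi$ is decreasing for $\xi>0$.

In particular $U_N(\mu)>0$, so $\mu=f\mfm$ for some density $f$. By \eqref{eq:intermediate}, $\mu$-a.e.\ $w$ satisfies $w\in[x,z]$ and $|w|=t|z|$ for some $z\in I_2$. Thus $\mu$ is concentrated on $I_1$ by Proposition~\ref{prop:contraction}, and Jensen's inequality gives
\[
U_N(\mu)^N=\exp\int_{I_1}\log\frac1f\,d\mu\leq\int_{I_1}\frac1f\,d\mu\leq\mfm(I_1).
\]
Hence $\mfm(I_2)\leq(\omega t)^{-N}\mfm(I_1)$, which is the claim.
\end{proof}

Applying this at both vertices yields Theorem~\ref{thm:main}, with $C_0=(\omega\beta^2)^{-2N}$.

\begin{theorem}\label{thm:precise}
Let $\rho\geq1$, and let $I_1\subset I_2$ be chronological diamonds in $X$ such that $\diam^\tau(I_2)\leq\min(\Lambda,\rho\diam^\tau(I_1))$. Then
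\[
\mfm(I_2)\leq\Bigl(\frac{\rho}{\omega\beta^2}\Bigr)^{2N}\mfm(I_1).
\]
\end{theorem}

\begin{proof}
We may assume that $I_2=I(x_2,y_2)$ is non-empty. Then $0<\tau(x_2,y_2)=\diam^\tau(I_2)\leq\Lambda$, and so $\diam^\tau(I_1)>0$. Take any two points $x_1\ll y_1$ \emph{inside} $I_1$, so that
\[
x_2\ll x_1\ll y_1\ll y_2\qquad\text{and}\qquad I(x_1,y_1)\subset I_1 .
\]
The hypotheses on $X$ are invariant under causal reversal. We may therefore apply Proposition~\ref{prop:measure} to $x_2\ll y_1\ll y_2$, and its time reverse to $x_2\ll x_1\ll y_1$:
\begin{align*}
\mfm(I_2)&\leq(\omega\beta^2)^{-N}\left(\frac{\tau(x_2,y_2)}{\tau(x_2,y_1)}\right)^{2N}\mfm(I(x_2,y_1)),\\
\mfm(I(x_2,y_1))&\leq(\omega\beta^2)^{-N}\left(\frac{\tau(x_2,y_1)}{\tau(x_1,y_1)}\right)^{2N}\mfm(I_1).
\end{align*}
Combining the two inequalities and letting $\tau(x_1,y_1)\to\diam^\tau(I_1)$ completes the proof.
\end{proof}

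If $k,K\geq0$ then $\beta=\omega=1$, and no restriction on the size of the diamonds remains. The theorem also gives a quantitative form of \cite[Theorem~1.2]{CGS}, by the usual packing argument.

\begin{corollary}\label{cor:separated}
Let $0<\eps<\Lambda$. A chronological diamond $\tilde I\subset X$ with $\diam^\tau(\tilde I)\leq\Lambda$ contains at most $C:=\bigl(\Lambda/(\omega\beta^2\eps)\bigr)^{2N}$ pairwise disjoint chronological diamonds of timelike diameter $\eps$.
\end{corollary}

\begin{proof}
We may assume $\tilde I\neq\varnothing$, so that $0<\mfm(\tilde I)<\infty$. By Theorem~\ref{thm:precise} with $\rho=\Lambda/\eps$, each of the disjoint diamonds has measure at least $\mfm(\tilde I)/C$.
\end{proof}

For aligned diamonds and $k=K=0$, the measure ratio in the setting of \cite{CGS} is at most $\rho^N$ \cite[Lemma~3.10]{CGS}. We close by showing that a larger exponent is unavoidable for general diamonds when $N>2$.

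\begin{example}\label{ex:exponent}
Let $N\geq2$ and let $X=\{(a,b)\in\RR^2:a>0\}$, with the flat metric $-da\,db$ and the measure $\mfm=a^{N-2}\,da\,db$. This is a convex and causally convex open subset of the Minkowski plane, so it is globally hyperbolic and satisfies the global $\TCBA(0)$-condition. A homothety of ratio $t\in(0,1)$ centred in $X$ has Jacobian at least $t^2\cdot t^{N-2}$ with respect to $\mfm$, so it increases entropy by at most $N\log(1/t)$. Hence $\TMCP^e(0,N)$ holds in both time directions.

For $\rho>1$ and $0<\delta<\rho^{-2}$, the rectangles $I_1=(\delta,\rho^{-2})\times(0,1)$ and $I_2=(\delta,1)\times(0,1)$ are chronological diamonds. As $\delta\to0$,
\[
\diam^\tau(I_2)\to1,\qquad\diam^\tau(I_1)\to\rho^{-1},\qquad\frac{\mfm(I_2)}{\mfm(I_1)}\to\rho^{2N-2}.
\]
So Theorem~\ref{thm:main} fails if $2N$ is replaced by any exponent less than $2N-2$. We do not determine the optimal exponent in $[2N-2,2N]$.
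\end{example}

\end{document}
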